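\documentclass[11pt]{amsart}

\usepackage{amssymb}
\usepackage[margin=1.3in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{con}[thm]{Conjecture}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\DeclareMathOperator{\Op}{Op}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Percival's conjecture for the mushroom billiard]{A Short Proof of Percival's Conjecture for Almost Every Mushroom Billiard}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
According to a conjecture of Percival, the eigenfunctions of a billiard with divided phase space separate into a regular and a chaotic family, whose densities are the volumes of the corresponding regions. We give a short proof of this for the Dirichlet Laplacian on the Bunimovich mushroom, for almost every stalk length and every orthonormal eigenbasis. The result was stated by Gomes in 2015 and published in a weaker form involving upper densities; we obtain natural densities. The two families are explicit: outside a set of density zero, an eigenfunction with eigenvalue $E$ is regular exactly when $E$ lies within $E^{-2}$ of the spectrum of the semidisk.
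\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

High energy eigenfunctions of a planar domain are expected to reflect the dynamics of its billiard flow. When the flow is ergodic, a subsequence of density one equidistributes in phase space. This is the quantum ergodicity theorem, proved in \cite{shnirelman,zelditch,verdiere} for closed manifolds and in \cite{gl,zz} in the presence of a boundary. We are concerned with a domain whose flow is ergodic on only part of phase space.

We describe the classical system first. Fix $0<r_1<r_2$, let $S$ be the closed upper semidisk of radius $r_2$ about the origin, and for $t>0$ put
\[
R_t=[-r_1,r_1]\times[-t,0],\qquad M_t=R_t\cup S .
\]
Points of $T^*\R^2=\R^4$ are written $z=(x,y,\xi,\eta)$, and $(r,\theta)$ are polar coordinates for $(x,y)$. The billiard flow $\Phi_s$ is defined almost everywhere on $S^*M_t=M_t\times\{\xi^2+\eta^2=1\}$ and preserves the Liouville probability measure $\mu_L$. In terms of the angular momentum $\ell=x\eta-y\xi$, set
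\[
I=\{z\in S^*M_t:(x,y)\in S,\ |\ell|\ge r_1\},\qquad U_t=S^*M_t\setminus I .
\]
Trajectories in $I$ stay out of the stalk and conserve $|\ell|$, so $I$ is the integrable region. The dynamics determines the two regions only up to null sets; since supports of measures are closed, we have taken $I$ to be closed. Bunimovich \cite{bunimovich} proved that the flow on $U_t$ is ergodic. We write $\mu_U=1_{U_t}\mu_L/\mu_L(U_t)$.

On the quantum side, let $E_1(t)\le E_2(t)\le\cdots$ be the Dirichlet eigenvalues of $-\Delta$ on $M_t$. Let $(u_j)$ be any corresponding orthonormal basis of eigenfunctions, extended by zero to $\R^2$, and let $h_j=E_j^{-1/2}$. The Husimi measure of $u_j$ is
\[
d\mu_j=(2\pi h_j)^{-2}|\langle u_j,\varphi_{z,h_j}\rangle|^2\,dz,
\]
where $\varphi_{z,h}$ is the normalised Gaussian coherent state centred at $z$. It is a probability measure on $\R^4$, and
\[
\mu_j(a):=\int a\,d\mu_j=\langle\Op_{h_j}(a)u_j,u_j\rangle+O(h_j),\qquad a\in C_c^\infty(\R^4).
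\]
A \emph{semiclassical measure} of a set $J\subseteq\N$ is a limit of $\mu_j$, tested against $C_c(\R^4)$, along an infinite subset of $J$. Over the interior $M_t^\circ$, every such measure is carried by $S^*M_t$. We refer to \cite{zworski} for these facts and for the semiclassical calculus. \emph{Weak} convergence will mean convergence against all bounded continuous functions, and the \emph{density} of $J$ is $\lim_N\#(J\cap[1,N])/N$.

For the mushroom, the prediction of Percival \cite{percival} takes the following form, as in \cite{gomes15}.

\begin{con}[Percival's Conjecture for $M_t$]\label{percival}
There are disjoint sets $A,B\subset\N$ such that
\begin{enumerate}
\item $A\cup B$ has density $1$;
\item $\mu_j\to\mu_U$ as $j\to\infty$ in $A$;
\item every semiclassical measure of $B$ is supported in $I$;
\item $A$ has density $\mu_L(U_t)$.
\end{enumerate}
\end{con}

Barnett and Betcke \cite{barnett} tested this numerically. Galkowski \cite{galkowski} showed that, along a subsequence of density one, semiclassical measures restrict to multiples of $\mu_U$ on $U_t$; see also Rivi\`ere \cite{riviere}. The preprint \cite{gomes15} of Gomes states Conjecture \ref{percival} for almost every $t\in(0,2]$. The later versions \cite{gomes17,gomes18} establish a weak form, with upper densities in place of densities. Theorem \ref{mainthm} below proves Conjecture \ref{percival} as stated, for almost every $t>0$ and every choice of basis.

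Apart from Bunimovich's theorem, we quote only the following standard ingredients of quantum ergodicity. Let $X_s$ be the set of $z\in S^*M_t^\circ$ whose trajectory from time $0$ to time $s$ ends over $M_t^\circ$ and has finitely many collisions, all transversal and away from the corners. Then $X_s$ is open and of full measure in $S^*M_t$, and $\Phi_s:X_s\to X_{-s}$ is a diffeomorphism.

\begin{thm}[\cite{zz}; see also {\cite[\S2 and Appendix A]{dz}}]\label{standard}
Fix $t>0$.
\begin{enumerate}
\item[(a)] \textup{(Weyl laws)} $E_j\sim4\pi j/|M_t|$, and $N^{-1}\sum_{j\le N}\mu_j\to\mu_L$ weakly.
\item[(b)] \textup{(Invariance)} Every semiclassical measure $\mu$ satisfies $\int_{X_s}a\circ\Phi_s\,d\mu=\int_{X_{-s}}a\,d\mu$ for all $s\in\R$ and $a\in C_c(X_{-s})$.
\end{enumerate}
\end{thm}

The convergence in (a) is usually stated for test functions in $C_c^\infty(T^*M_t^\circ)$. It extends to bounded continuous ones because all the measures have mass one and $\mu_L(T^*M_t^\circ)=1$.

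The argument of Gomes is a comparison of counting functions, in which the constants must match exactly. It uses asymptotics of Bessel zeros to count quasimodes, an approximation theorem for clusters of eigenfunctions, and a sharp bound on the speed of eigenvalues, obtained from spectral projector estimates and Galkowski's theorem. We need none of these. We divide the eigenfunctions in advance, according to whether the eigenvalue belongs to a thin set $W$ around the spectrum of the semidisk, and prove one vanishing statement for each family.

In Section 2 we show that eigenfunctions with $E_j\notin W$ have no mass in the interior of $I$. In \cite{galkowski,gomes15}, eigenfunctions of the semidisk are cut off to give quasimodes of the mushroom. We go in the opposite direction, which removes the need to count them.

In Section 3 we show that, for almost every $t$, eigenfunctions with $E_j\in W$ have no mass in a certain open subset of $U_t$. Such mass would force $E_j(t)$ to move quickly, and a fast eigenvalue spends almost no time in $W$. Varying the length of a rectangle to control eigenfunctions is the method of Hassell \cite{hassell}, also followed by Gomes. The closest precedent for our use of it is in Li and Zworski \cite[\S6]{lz}, who show that eigenvalues in shrinking windows are slow for most parameters, and thereby produce bouncing ball modes.

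In Section 4 we deduce the conjecture, including the values of the densities, from the two vanishing statements. This step is a variant of Zelditch's convexity proof of quantum ergodicity \cite{zelditch96}.

\section{Quasimodes}

Let $\Sigma=\{\gamma_1\le\gamma_2\le\cdots\}$ be the Dirichlet spectrum of $S$, and define the open set
\[
W=\{E>1:\dist(E,\Sigma)<E^{-2}\}.
\]
It does not depend on $t$. If $E>1$ and $|E-\gamma_k|<E^{-2}$, then $\gamma_k<2E$. Since $\gamma_k\ge ck$ by Weyl's law, it follows that
\begin{equation}\label{thin}
|W\cap(L,\infty)|\le\sum_{k\ge1}2\min(L^{-2},4\gamma_k^{-2})\le \frac CL,\qquad L>0 .
\end{equation}

The following routine lemma converts $L^2$ estimates into information on semiclassical measures.

\begin{lem}\label{lsc}
Suppose that $\mu_j\to\mu$ along a subsequence, that $G\subseteq M_t^\circ$ is open, and that $v_j\in C^\infty(G)$ satisfy $\|u_j-v_j\|_{L^2(G)}\to0$. If $P$ is a semiclassical differential operator with principal symbol $p$, taken at $h=h_j$, then
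\[
\int_{T^*G}|p|^2\,d\mu\le\liminf\|Pv_j\|_{L^2(G)}^2 .
\]
\end{lem}

\begin{proof}
Take $b\in C_c^\infty(T^*G)$ and $\beta\in C_c^\infty(G)$ with values in $[0,1]$ and $\beta b=b$. The operator $T=\Op_h(b)\beta P$ is bounded on $L^2$ uniformly in $h$, has principal symbol $bp$, and depends only on the values of its argument in $G$. Hence
\[
\int|bp|^2\,d\mu=\lim\|Tu_j\|^2=\lim\|Tv_j\|^2\le\liminf\|Pv_j\|^2_{L^2(G)},
\]
because $\|\Op_h(b)\|\le1+o(1)$. Now let $b$ increase to $1$ on $T^*G$.
\end{proof}

\begin{prop}\label{cap}
For every $t>0$, each semiclassical measure of $\{j:E_j\notin W\}$ vanishes on the open set
\[
O_1=\{z\in\R^4:(x,y)\in S^\circ,\ r>r_1,\ |\ell|>r_1\}.
\]
\end{prop}

\begin{proof}
Fix $\rho\in(r_1,r_2)$, and let $u$ be a normalised eigenfunction with eigenvalue $E=h^{-2}>1$ outside $W$. Unlabelled norms and integrals are over the half annulus $r_1<r<r_2$, $0<\theta<\pi$. There $u$ vanishes on both straight sides and on the outer arc, so by odd reflection it is smooth up to the boundary in $r>r_1$. Split its sine series as
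\[
u=v+w,\qquad v=\sum_{hn<\rho}f_n(r)\sin n\theta,\qquad w=\sum_{hn\ge\rho}f_n(r)\sin n\theta .
\]
Both parts have norm at most $1$, are annihilated by $\Delta+E$, and vanish on the same three sides as $u$.

We first show that $w$ is negligible in $r<\rho$, which is classically forbidden for its angular momenta. For real $\zeta\in C_c^\infty((r_1,\rho))$, pairing the equation for $w$ with $\zeta(r)^2\bar w$ gives
\[
\|\nabla(\zeta w)\|^2-E\|\zeta w\|^2=\|\zeta'w\|^2 .
\]
The angular part of $\|\nabla(\zeta w)\|^2$ is at least $E\int(\rho/r)^2|\zeta w|^2$. So for some $c_\zeta>0$,
\[
\|\partial_r(\zeta w)\|^2+c_\zeta E\|\zeta w\|^2\le\|\zeta'w\|^2 .
\]
Applying this in turn to $\zeta,\zeta',\zeta'',\dots$, we obtain
\begin{equation}\label{forbidden}
\|\zeta w\|+\|\partial_r(\zeta w)\|=O_\zeta(E^{-\infty}).
\end{equation}

Next let $\chi(r)$ be smooth, equal to $0$ near $[0,r_1]$ and to $1$ near $[\rho,r_2]$. Then $\chi w$ is smooth on $S$ and vanishes on $\partial S$. By \eqref{forbidden} it is a quasimode of the semidisk:
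\[
(\Delta+E)(\chi w)=2\partial_r(\chi'w)+(\chi'/r-\chi'')w=O_{L^2}(E^{-\infty}).
\]
Since $\dist(E,\Sigma)\ge E^{-2}$, the spectral theorem on $S$ gives $\|\chi w\|=O(E^{-\infty})$.

Thus $u-v\to0$ in $L^2(G)$ as $E\to\infty$, where $G=S^\circ\cap\{r>\rho\}$. By the definition of $v$ we have $\|(hD_\theta)^kv\|\le\rho^k$ for all $k$, and $hD_\theta$ has symbol $\ell$. For any semiclassical measure $\mu$ of our family, Lemma \ref{lsc} now yields
\[
\int_{T^*G}\ell^{2k}\,d\mu\le\rho^{2k},\qquad k=1,2,\dots
\]
Hence $\mu(T^*G\cap\{|\ell|>\rho\})=0$. These sets exhaust $O_1$ as $\rho$ decreases to $r_1$.
\end{proof}

\section{Eigenvalue Flow}

The domains $M_t$ increase with $t$. Each $E_j(t)$ is therefore non-increasing, and so differentiable almost everywhere.

\begin{defn}
A length $t>0$ is \emph{good} if every $E_j$ is differentiable at $t$ and
\[
\sum_{j:\,E_j(t)\in W}\frac{|\dot E_j(t)|}{E_j(t)}<\infty .
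\]
\end{defn}

\begin{prop}\label{good}
Almost every $t>0$ is good.
\end{prop}

\begin{proof}
Fix $T>0$. By Weyl's law there is $c>0$ such that $E_j(t)\ge E_j(T)>cj$ for all $j$ and all $t\le T$. As $E_j$ is monotone, the integral of $|\dot E_j|$ over the times it spends in an interval is at most the length of that interval. Summing over the components of $W\cap(cj,\infty)$ and using \eqref{thin}, we find
\[
\int_0^T1_W(E_j(t))\frac{|\dot E_j(t)|}{E_j(t)}\,dt\le\frac{|W\cap(cj,\infty)|}{cj}\le\frac{C}{j^2}.
\]
This is summable in $j$, so the series in the definition converges for almost every $t\le T$.
\end{proof}

To relate speed to mass in the stalk, we use one half of the interior Hadamard formula from the appendix to \cite{hassell}. We give a proof that allows for multiple eigenvalues.

\begin{lem}\label{hadamard}
Let $t$ be good, and let $\phi\in C_c^\infty((-t,0))$ be non-negative with integral $1$. Let $u$ be a normalised eigenfunction on $M_t$ with eigenvalue $E$, and let $m$ be the least index with $E_m(t)=E$. Then
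\[
2\int_{M_t}\phi(y)|\partial_yu|^2\le|\dot E_m(t)|+\tfrac12\sup|\phi''| .
\]
\end{lem}

\begin{proof}
For $s\ge0$, the map $(x,y)\mapsto(x,y-s\int_y^\infty\phi)$ is a diffeomorphism from $M_t$ to $M_{t+s}$. It pulls the Rayleigh quotient of $M_{t+s}$ back to
\[
Q_s(f)=\frac{\int(1+s\phi)|\partial_xf|^2+(1+s\phi)^{-1}|\partial_yf|^2}{\int(1+s\phi)|f|^2},\qquad f\in H^1_0(M_t^\circ).
\]
Let $\Lambda(s)$ be the maximum of $Q_s$ on the span of $u_1,\dots,u_{m-1},u$. By the min-max principle $E_m(t+s)\le\Lambda(s)$, with equality at $s=0$. Moreover $\Lambda(s)$ is the top eigenvalue of an $m\times m$ Hermitian problem depending smoothly on $s$. At $s=0$ this eigenvalue is simple, by the choice of $m$, and its eigenvector is $u$. Therefore
\[
\dot E_m(t)\le\Lambda'(0)=\partial_sQ_s(u)\big|_{s=0}=\int\phi\,\bigl(|\nabla u|^2-E|u|^2\bigr)-2\int\phi\,|\partial_yu|^2 .
\]
Pairing $(\Delta+E)u=0$ with $\phi\bar u$ shows that the first integral on the right equals $\frac12\int\phi''|u|^2$, and the lemma follows.
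\end{proof}

\begin{prop}\label{stalk}
If $t$ is good, there is a non-empty open set $G\subset R_t$ such that each semiclassical measure of $\{j:E_j\in W\}$ vanishes on
\[
O_2=\{z\in\R^4:(x,y)\in G,\ \eta\ne0\}.
\]
\end{prop}

\begin{proof}
Fix $\phi$ as in Lemma \ref{hadamard}, and let $G\subset R_t$ be an open rectangle on which $\phi$ has a positive lower bound. Let $j\to\infty$ with $E_j\in W$. The least index $m$ with $E_m=E_j$ also tends to infinity and has $E_m\in W$, so $\dot E_m/E_m\to0$ because $t$ is good. Dividing the inequality of Lemma \ref{hadamard} by $E_j$ gives $\|h_j\partial_yu_j\|_{L^2(G)}\to0$. By Lemma \ref{lsc}, every semiclassical measure $\mu$ of the family satisfies $\int_{T^*G}\eta^2\,d\mu=0$.
\end{proof}

\section{Main Results}

From now on $t$ is fixed. For $J\subseteq\N$, consider the partial averages
\[
\nu_N^J=\frac1N\sum_{j\in J,\ j\le N}\mu_j .
\]
They are dominated by $\nu_N^{\N}$, which converges weakly to $\mu_L$. Hence they form a tight sequence, and every subsequence has a weak limit point.

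\begin{lem}\label{average}
Every weak limit point of $(\nu_N^J)$ has the form $f\mu_L$, where $0\le f\le1$ and $f$ is almost everywhere constant on $U_t$. If all semiclassical measures of $J$ vanish on an open set $O\subseteq\R^4$, then $f=0$ $\mu_L$-almost everywhere on $O$.
\end{lem}

\begin{proof}
A limit point $\nu$ satisfies $0\le\nu\le\mu_L$, so $\nu=f\mu_L$ with $0\le f\le1$. Suppose $b\in C_c(\R^4)$ has integral zero against every semiclassical measure of $J$. By compactness $\mu_j(b)\to0$ along $J$, and therefore $\nu(b)=0$. Taking $b\in C_c(O)$ proves the last assertion.

For $a\in C_c(X_{-s})$, take instead for $b$ an extension of $a\circ\Phi_s-a$ from $S^*M_t^\circ$ to an element of $C_c(T^*M_t^\circ)$. This is permitted by Theorem \ref{standard}(b), and gives
\[
\int a\,(f\circ\Phi_{-s}-f)\,d\mu_L=\nu(b)=0 .
\]
Since $X_{-s}$ has full measure, $f\circ\Phi_{-s}=f$ almost everywhere, for every $s$. By ergodicity, $f$ is almost everywhere constant on $U_t$.
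\end{proof}

\begin{thm}[Main Theorem]\label{mainthm}
Let $t$ be good, as almost every $t>0$ is by Proposition \ref{good}. For any orthonormal eigenbasis of $M_t$, there is a set $Z\subset\N$ of density zero such that Conjecture \ref{percival} holds with
\[
A=\{j:E_j\notin W\}\setminus Z,\qquad B=\{j:E_j\in W\}\setminus Z .
\]
Moreover, every semiclassical measure of $B$ is a probability measure.
\end{thm}

\begin{proof}
Put $A_0=\{j:E_j\notin W\}$ and $B_0=\N\setminus A_0$. If $f\mu_L$ is a limit point of $(\nu_N^{B_0})$, then $(1-f)\mu_L$ is a limit point of $(\nu_N^{A_0})$. We apply Lemma \ref{average} to both. The set $O_1$ contains almost all of $I$, so Proposition \ref{cap} gives $f=1$ almost everywhere on $I$. The set $O_2$ meets $U_t$ in positive measure, so Proposition \ref{stalk} shows that the constant value of $f$ on $U_t$ is $0$. Thus $f=1_I$, and
\begin{equation}\label{split}
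\nu_N^{B_0}\to1_I\,\mu_L,\qquad \nu_N^{A_0}\to1_{U_t}\,\mu_L\qquad\text{weakly.}
\end{equation}
Comparing total masses, we see that $B_0$ has density $\mu_L(I)$ and $A_0$ has density $\mu_L(U_t)$.

It remains to pass from averages to individual eigenfunctions. With $g=\min(1,\dist(\cdot,I))$, \eqref{split} gives
\begin{equation}\label{regular}
\frac1N\sum_{j\in B_0,\ j\le N}\mu_j(g)\to0 .
\end{equation}
If $J\subseteq A_0$, then by \eqref{split} and Lemma \ref{average} every limit point of $(\nu_N^J)$ is a multiple of $\mu_U$. Hence $\nu_N^J(a-\mu_U(a))\to0$ for every real $a\in C_c(\R^4)$. We apply this to the subset of $A_0$ on which $\mu_j(a)>\mu_U(a)$, and then to its complement in $A_0$. Subtracting the results gives
\begin{equation}\label{chaotic}
\frac1N\sum_{j\in A_0,\ j\le N}|\mu_j(a)-\mu_U(a)|\to0 .
\end{equation}

Choose a sequence $(a_k)$ that is uniformly dense among the functions in $C_c(\R^4)$ with values in $[-1,1]$, and define
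\[
e_j=\begin{cases}
\sum_{k\ge1}2^{-k}|\mu_j(a_k)-\mu_U(a_k)| & \text{for }j\in A_0,\\[2pt]
\mu_j(g) & \text{for }j\in B_0.
\end{cases}
\]
By \eqref{regular}, \eqref{chaotic} and dominated convergence, $N^{-1}\sum_{j\le N}e_j\to0$. Lemma \ref{density} provides a set $Z$ of density zero outside which $e_j\to0$. Removing $Z$ does not change densities, so (1) and (4) hold. Along $A$ we have $\mu_j\to\mu_U$, which is (2). Along $B$ we have $\mu_j(g)\to0$, so the mass of $\mu_j$ outside any neighbourhood of the compact set $I$ tends to zero. Every semiclassical measure of $B$ is therefore a probability measure supported in $I$, which proves (3) and the last assertion.
\end{proof}

\appendix
\section{}

For completeness we include the classical lemma of Koopman and von Neumann used above.

\begin{lem}\label{density}
If $e_j\ge0$ and $N^{-1}\sum_{j\le N}e_j\to0$, then there is a set $Z\subset\N$ of density zero such that $e_j\to0$ as $j\to\infty$ outside $Z$.
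\end{lem}

\begin{proof}
We may assume that some $e_j$ is non-zero. The numbers $\delta_N=\sup_{n\ge N}n^{-1}\sum_{j\le n}e_j$ are then positive and decrease to $0$. Let $Z=\{j:e_j>\sqrt{\delta_j}\}$, so that $e_j\to0$ outside $Z$. Each $j\in Z\cap[1,N]$ has $e_j>\sqrt{\delta_N}$, while $\sum_{j\le N}e_j\le N\delta_N$. Hence $\#(Z\cap[1,N])\le N\sqrt{\delta_N}$.
\end{proof}

\end{document}
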